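\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\title[Optimal dissipation for the primitive equations]{Global well-posedness of the 2D primitive equations with critical and barely subcritical horizontal dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\T{\mathbb{T}}
\def\R{\mathbb{R}}
\def\dd{\mathrm{d}}
\def\ddt{\frac{\dd}{\dd t}}
\def\pa{\partial}
\def\Lh{\Lambda_h}
\def\LL{\mathcal{L}}
\def\EE{\mathcal{E}}
\def\TT{\mathcal{T}}
\def\BB{\mathcal{B}}
\def\DD{\mathsf{D}}
\def\eps{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We study the two-dimensional primitive equations with a general horizontal dissipation that has symbol $m(k)$ and obeys the maximum principle. We prove global well-posedness for arbitrarily large data whenever $m(k)/|k|\to\infty$, however slowly, and show that this condition is necessary. For the critical dissipation $m(k)=\nu|k|$, we prove global well-posedness whenever the oscillation of the initial vorticity is at most a universal multiple of $\nu$. The vorticity itself may be arbitrarily large. This condition is optimal up to the value of the constant.
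\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
The primitive equations model large-scale flows in the ocean and the atmosphere. They arise from the Navier-Stokes equations when the vertical momentum equation is replaced by hydrostatic balance. We study the two-dimensional system with horizontal dissipation only,
\begin{equation}\label{eq:main}
\left\{\begin{array}{l}
\pa_t u+u\pa_xu+w\pa_zu+\pa_xp+\LL u=0,\\[3pt]
\pa_xu+\pa_zw=0,\qquad \pa_zp=0,
\end{array}\right.
\end{equation}
in the channel $\Omega\triangleq\T\times[0,1]$, where $\T=\R/\mathbb Z$. We impose $u|_{t=0}=u_0$ and $w=0$ at $z=0,1$. Thus $w=-\int_0^z\pa_xu$ has one horizontal derivative less than $u$. The hydrostatic vorticity is $\omega\triangleq\pa_zu$.

The dissipation is any symmetric L\'evy operator in $x$,
\[
\LL g(x)\triangleq-\nu_0\,\pa_x^2g(x)+\frac12\int_\R\big(2g(x)-g(x+y)-g(x-y)\big)\,\mu(\dd y),
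\]
where $\nu_0\geq0$, $\mu\geq0$ and $\int\min\{1,y^2\}\,\mu(\dd y)<\infty$. No regularity of $\mu$ is assumed. We write
\[
m(k)\triangleq\nu_0k^2+\int_\R(1-\cos ky)\,\mu(\dd y)\quad(k\in2\pi\mathbb Z),\qquad
\ell\triangleq\liminf_{|k|\to\infty}\frac{m(k)}{|k|}\in[0,\infty].
\]
The basic example is $\LL=\nu\Lh^\alpha$ with $\Lh=(-\pa_x^2)^{1/2}$ and $0<\alpha\leq2$. Here $\ell=0$, $\nu$ or $\infty$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$.

\vskip 1em
The mathematical theory of the viscous primitive equations goes back to Lions, Temam and Wang \cite{LTW}. Cao and Titi \cite{CT} proved global regularity in three dimensions, and Cao, Li and Titi \cite{CLT} showed that horizontal viscosity is enough. The inviscid system is ill-posed in Sobolev spaces \cite{Ren,HKN}, unless a structural condition such as convexity is imposed \cite{MW}.

Abdo, Lin and Tan \cite{ALT} introduced the case $\LL=\nu\Lh^\alpha$. They proved ill-posedness for $\alpha<1$ and large-data global well-posedness for $\alpha\geq\frac65$. Tan and Ye \cite{TY} lowered the latter threshold to $\alpha_0\approx1.1108$, and Lin and Tan \cite{LT} then reached every $\alpha>1$. At $\alpha=1$, the system is ill-posed near certain large shear flows and globally well-posed for small data \cite{ALT}. In \cite[Theorem 1.2]{TY} only $\|\omega_0\|_{L^\infty}$ has to be small, but the threshold depends on higher norms of the data.

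These results leave two questions. \emph{What is the weakest dissipation that gives global well-posedness for all large data? At the critical order, which quantity has to be small?}

\vskip 1em
We use the data class of \cite{TY} for $\alpha=1$:
\begin{equation}\label{eq:init}
\begin{gathered}
u_0\in\mathsf H\triangleq\Big\{g\in L^2(\Omega):\int_0^1g\,\dd z=0\Big\},\qquad \omega_0\in L^\infty(\Omega),\\
\pa_xu_0,\ \Lh^{\frac12}\omega_0,\ \pa_z\omega_0\in L^2(\Omega).
\end{gathered}
\end{equation}
By a \emph{strong solution} on $[0,T]$ we mean a distributional solution with
\begin{equation}\label{eq:sol}
\begin{gathered}
u\in C([0,T];\mathsf H),\qquad \omega\in L^\infty((0,T)\times\Omega),\\
\pa_xu,\ \Lh^{\frac12}\omega,\ \pa_z\omega\in L^\infty(0,T;L^2),\qquad
\Lh^{\frac32}u,\ \pa_x\omega,\ \Lh^{\frac12}\pa_z\omega\in L^2(0,T;L^2).
\end{gathered}
\end{equation}

Our first theorem reaches every dissipation that is stronger than the critical one.

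\begin{theorem}\label{thm:GWP}
There is a universal constant $c_0>0$ with the following property. Let $u_0$ satisfy \eqref{eq:init}. Assume that $\ell=\infty$ or, more generally, that $\|\omega_0\|_{L^\infty}<c_0\ell$. Then for every $T>0$ the system \eqref{eq:main} has a unique strong solution $u$ on $[0,T]$. The norms in \eqref{eq:sol} are bounded in terms of $T$, $\LL$ and the norms in \eqref{eq:init}. Moreover, every strong solution $\bar u$ on $[0,T]$ satisfies
\begin{equation}\label{eq:stab}
\sup_{t\leq T}\|\bar u-u\|_{L^2}^2+\int_0^T\|\Lh^{\frac12}(\bar u-u)\|_{L^2}^2\,\dd t\leq C\|\bar u(0)-u_0\|_{L^2}^2,
\end{equation}
where $C$ depends on $T$, $\LL$ and the norms \eqref{eq:sol} of $u$ and $\bar u$.
\end{theorem}

\begin{remark}
Take $\nu_0=0$ and $\mu(\dd y)=y^{-2}L(1/|y|)\mathbf 1_{|y|<1}\dd y$, where $L$ increases slowly to infinity. Then $m(k)\geq c|k|L(|k|)$ for large $|k|$, so $\ell=\infty$. Hence large data are allowed for dissipations of strength $\Lh\log\Lh$, $\Lh\log\log\Lh$, and so on. For $\nu\Lh^\alpha$ with $\alpha>1$, the class \eqref{eq:init} contains that of \cite{LT} and is somewhat smaller than that of \cite{TY}. Dissipations near a critical order have been studied for other active scalars, for instance in \cite{DKSV}.
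\end{remark}

Our second theorem gives large solutions at the critical order. Write $\osc\omega_0\triangleq\operatorname{ess\,sup}\omega_0-\operatorname{ess\,inf}\omega_0$.

\begin{theorem}\label{thm:crit}
Let $\LL=\nu\Lh$. There are universal constants $c_*,c,C>0$ with the following property. Let $u_0$ satisfy \eqref{eq:init}, $\pa_x\omega_0\in L^2$, and
\begin{equation}\label{eq:osc}
\osc\omega_0\leq c_*\nu.
\end{equation}
Then for every $T>0$ the system \eqref{eq:main} has a unique strong solution on $[0,T]$. It satisfies \eqref{eq:stab} and
\begin{equation}\label{eq:decay}
e^{c\nu t}\|\pa_xu(t)\|_{L^2}^2+\nu\int_0^t\|\Lh^{\frac32}u\|_{L^2}^2\,\dd\tau\leq C\|\pa_x\omega_0\|_{L^2}^2,\qquad t\geq0.
\end{equation}
\end{theorem}

The ratio $\|\omega_0\|_{L^\infty}/\nu$ is unrestricted here, and it enters neither \eqref{eq:osc} nor \eqref{eq:decay}. The next theorem shows that both results are sharp.

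\begin{theorem}\label{thm:sharp}
Let $\ell<\infty$, and let $\omega_-<\omega_+$ satisfy $\omega_+-\omega_-\geq32\ell$. There are a smooth shear flow $U(z)\in\mathsf H$ with $\omega_-<U'<\omega_+$ and smooth data $u_{0,n}\in\mathsf H$ converging to $U$ in $C^\infty(\Omega)$ with the following property. If these data have strong solutions $u_n$ on a common interval $[0,T]$, then for every $s\geq0$ and $\beta>\frac12$,
\[
\frac{\|u_n-U\|_{L^2(0,T;L^2_zH^{1/2}_x)}}{\|u_{0,n}-U\|_{H^s}^{\beta}}\longrightarrow\infty.
\]
\end{theorem}

\begin{remark}
Understand well-posedness to include \eqref{eq:stab}, with a constant that is uniform on bounded sets of data. Then \eqref{eq:main} is globally well-posed for all large data \emph{if and only if} $m(k)/|k|\to\infty$.

For $\LL=\nu\Lh$, consider data whose vorticity takes values in a given interval. Wherever this interval lies on the real line, the problem is globally well-posed if its length is at most $c_*\nu$, and ill-posed if its length is at least $32\nu$. We do not determine the exact threshold between these two constants. The instability behind Theorem \ref{thm:sharp} is the one used in \cite{Ren,HKN,ALT}.
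\end{remark}

Theorem \ref{thm:GWP} starts from the hydrostatic energy estimate of Lin and Tan \cite{LT}. We then close the remaining estimates using no more dissipation than $\Lh$ provides.

Theorem \ref{thm:crit} needs a different mechanism, because that estimate has the factor $\|\omega\|_{L^\infty}$. Write $\omega=S+\theta$, with $S$ a large constant and $\theta$ small. We smooth $\theta$ at the vertical scale $1/S$, and use a Hilbert transform in $z$ to build a function $Q$, close to $z$, that is almost transported by the flow. The Jacobian of two transported functions is again transported. For our two functions this Jacobian is close to the smoothed $\pa_x\theta$, and its equation no longer contains the dangerous term $\pa_xw\,\pa_z\theta$.

The Jacobian identity is Ertel's \cite{Ertel}. The choice of $Q$ is suggested by the Cauchy transform in Zakharov's treatment of the Benney equations \cite{Zak}, and by Morrison's transform for the Vlasov equation \cite{Mor}. Good unknowns and modified energies are used in a similar spirit in \cite{MW,HITW}.

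\vskip 1em
Section \ref{sec:prelim} contains the approximation scheme and some inequalities, and Section \ref{sec:apriori} the a priori bounds. Theorems \ref{thm:GWP} and \ref{thm:crit} are proved in Section \ref{sec:GWP}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

\subsection*{Notations}
We write $\|\cdot\|_r$ for the $L^r$ norm in the space variables, and $\|\cdot\|=\|\cdot\|_2$. Norms in one variable are written $L^r_x$ or $L^r_z$. Derivatives are often written as subscripts. We set $d_yg(x)\triangleq g(x+y)-g(x)$ and $\{g,h\}\triangleq g_xh_z-g_zh_x$. The one-dimensional maximal function is $\mathcal M$. The horizontal Littlewood-Paley blocks of $g$ are $g_j$, $j\geq0$, and the low-frequency cutoffs $g_{\leq j}$ include the horizontal mean.

\section{Preliminaries}\label{sec:prelim}
\subsection{A priori bounds}
Let $Pg\triangleq g-\int_0^1g\,\dd z$. For a profile $\omega(z)$ with primitive $u(z)$ of mean zero, define
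\[
A[\omega]g\triangleq P\Big(ug-\omega\int_0^zg\Big).
\]
This operator is linear in $\omega$, and
\begin{equation}\label{eq:A}
\|u\|_{L^\infty_z}\leq\|\omega\|_{L^1_z},\qquad \|A[\omega]\|_{L^2_z\to L^2_z}\leq2\|\omega\|_{L^2_z}.
\end{equation}
For $u\in\mathsf H$, the system \eqref{eq:main} and its first two vertical derivatives read
\begin{gather}
u_t+A[\omega]u_x+\LL u=0,\label{eq:u}\\
\omega_t+u\omega_x+w\omega_z+\LL\omega=0,\label{eq:omega}\\
(\pa_t+u\pa_x+w\pa_z+\LL)\,\omega_z=u_x\omega_z-\omega\omega_x.\label{eq:omegaz}
\end{gather}
We regularize by replacing $\LL$ with $\LL_\eps\triangleq\LL-\eps\pa_x^2$, and write $\EE(g)\triangleq\int g\,\LL_\eps g$.

\begin{lemma}\label{lem:smooth}
For $\eps>0$ and smooth $u_0\in\mathsf H$, the regularized system has a global smooth solution. It satisfies
\begin{equation}\label{eq:MP}
\min\omega_0\leq\omega\leq\max\omega_0,\qquad \|\omega(t)\|^2+2\int_0^t\EE(\omega)\,\dd\tau=\|\omega_0\|^2.
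\end{equation}
\end{lemma}
\begin{proof}
Let $k\geq3$. Since $w$ vanishes on the walls and $\|w\|_{H^k}\leq C\|\omega_x\|_{H^k}$, Moser's commutator inequality gives
\[
\ddt\|\omega\|_{H^k}^2+2\eps\|\omega_x\|_{H^k}^2\leq C\|\nabla(u,w)\|_\infty\|\omega\|_{H^k}^2+C\|\nabla\omega\|_\infty\|(\omega,\omega_x)\|_{H^k}\|\omega\|_{H^k}.
\]
The only derivative lost is horizontal, and the $\eps$ term recovers it. So the usual iteration, in which \eqref{eq:omega} is solved with the previous velocity, is bounded in $H^k$ and contracts in $L^2$ on a short interval. The solution stays smooth as long as $\nabla\omega$ and $\nabla w$ are bounded. The maximum principle and the energy identity for \eqref{eq:omega} give \eqref{eq:MP}.

On $L^\infty$, the operator $\pa_xe^{-t\LL_\eps}$ has norm at most $C(\eps t)^{-1/2}$. Also $\|A[\omega]u_x\|_\infty\leq4\|\omega_0\|_\infty\|u_x\|_\infty$. Duhamel's formula for \eqref{eq:u} and Gr\"onwall's inequality with a weakly singular kernel therefore bound $u_x$ and $w$ on finite intervals. Next, Duhamel's formula for \eqref{eq:omega} and the maximum principle for \eqref{eq:omegaz} give
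\[
\|\nabla\omega(t)\|_\infty\leq C+C\int_0^t(t-\tau)^{-\frac12}\|\nabla\omega(\tau)\|_\infty\,\dd\tau,
\]
so $\nabla\omega$ is bounded. Finally, $\|\pa_x(A[\omega]u_x)\|_\infty\leq C(1+\|u_{xx}\|_\infty)$. The same argument then bounds $u_{xx}$, and hence $\nabla w$.
\end{proof}

By the definition of $\ell$, for every finite $\ell_0<\ell$,
\begin{equation}\label{eq:coercive}
\int g\,\LL g\geq\ell_0\|\Lh^{\frac12}g\|^2-C\|g\|^2.
\end{equation}
For $\LL=\nu\Lh$ we take $\ell_0=\nu$ and $C=0$.

\subsection{Useful inequalities}
We use the Gagliardo-Nirenberg inequalities on $\T$,
\begin{gather}
\|g_x\|_{L^3_x}^3\leq C\|g\|_{L^\infty_x}\|\Lh^{\frac32}g\|_{L^2_x}^2,\qquad
\|g_x\|_{L^4_x}^4\leq9\|g\|_{L^\infty_x}^2\|g_{xx}\|_{L^2_x}^2,\label{eq:GN}\\
\|g\|_{L^4_xL^2_z}^2\leq\|g\|_{L^2_zL^4_x}^2\leq C\|g\|\big(\|g\|+\|\Lh^{\frac12}g\|\big).\label{eq:L4}
\end{gather}
We also use $|\int g_xh|\leq\|\Lh^{1/2}g\|\|\Lh^{1/2}h\|$ and
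\begin{equation}\label{eq:Gagliardo}
\|\Lh^{\frac12}g\|_{L^2_x}^2=\frac1{2\pi}\int_\T\int_\R\frac{|d_yg|^2}{y^2}\,\dd y\,\dd x.
\end{equation}
For periodic $a$, possibly with values in a Hilbert space,
\begin{equation}\label{eq:Hardy}
\int_\R\frac{|d_ya(x)|^2}{y^2}\,\dd y\leq C\min\big\{\|a_x\|_{L^2_x}^2,\ \|a\|_{L^\infty_x}\mathcal Ma_x(x)\big\}.
\end{equation}
The first bound is Hardy's inequality. The second follows by integrating $|d_ya|\leq2\min\{\|a\|_{L^\infty_x},|y|\mathcal Ma_x\}$.

\begin{lemma}\label{lem:bilinear}
Let $X$ be a Hilbert space of functions of $z$. Let $B$ be a bilinear operator acting in $z$, with
\[
\|B(g,h)\|_{L^2_z}\leq\min\big\{\|g\|_{L^\infty_z}\|h\|_X,\ \|g\|_X\|h\|_{L^\infty_z}\big\}.
\]
Then $\|\Lh^{1/2}B(g,g_x)\|\leq C\|g\|_\infty\|\Lh^{3/2}g\|_{L^2_xX}$.
\end{lemma}
\begin{proof}
Write $B(g,g_x)=\sum_j\big(B(g_{\leq j},\pa_xg_j)+B(g_j,\pa_xg_{\leq j-1})\big)$. The $j$-th term has horizontal frequencies $O(2^j)$. By Bernstein's inequality its $L^2$ norm is at most $C2^j\|g\|_\infty\|g_j\|_{L^2_xX}$. The claim follows by summation, since the regularity index $\frac12$ is positive.
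\end{proof}

The next lemma is the case $s=1$ of the hydrostatic energy estimate of Lin and Tan \cite{LT}. We include a proof along their lines.

\begin{lemma}[\cite{LT}]\label{lem:LT}
There is a universal $C_1\geq2$ such that every smooth $u\in\mathsf H$, with $w=-\int_0^zu_x$ and $\omega=u_z$, satisfies
\[
\Big|\int_\Omega\pa_x(uu_x+w\omega)\,u_x\Big|\leq C_1\|\omega\|_\infty\|\Lh^{\frac32}u\|^2.
\]
\end{lemma}
\begin{proof}
The integral equals $\int u_x^3+\int\omega w_xu_x$. The first term is bounded by \eqref{eq:GN} and \eqref{eq:A}. Put $e_j=2^{3j/2}\|u_j\|$. For $k\geq j-3$,
\[
\Big|\int\omega\,\pa_xw_j\,\pa_xu_k\Big|\leq C\|\omega\|_\infty2^{\frac{j-k}2}e_je_k,
\]
which is summable. The remaining terms are $\int\pa_z\tilde u_j\,\pa_xw_j\,\pa_xu_{\leq j-4}$, where $\tilde u_j$ is a sum of blocks adjacent to $u_j$. After an integration by parts in $z$, each is at most
\[
\|\tilde u_j\|\big(\|\pa_x^2u_j\|\|\pa_xu_{\leq j-4}\|_\infty+\|\pa_xw_j\|\|\pa_x\omega_{\leq j-4}\|_\infty\big)\leq C\|\omega\|_\infty2^{3j}\|\tilde u_j\|\|u_j\|.\qedhere
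\]
\end{proof}

\section{Enhanced a priori energy bounds}\label{sec:apriori}
In this section $u$ is a solution given by Lemma \ref{lem:smooth}, and all constants are independent of $\eps$. We set $c_0\triangleq1/C_1$.

\begin{lemma}\label{lem:usub}
If $\|\omega_0\|_\infty<c_0\ell$, then
\begin{equation}\label{eq:ubound}
\sup_{t\leq T}\|u_x\|^2+\int_0^T\|\Lh^{\frac32}u\|^2\,\dd t\leq C,
\end{equation}
where $C$ depends on $T$, $\LL$, $\|\omega_0\|_\infty$ and $\|\pa_xu_0\|$.
\end{lemma}
\begin{proof}
Choose $\ell_0$ with $C_1\|\omega_0\|_\infty<\ell_0<\ell$. Lemma \ref{lem:LT}, \eqref{eq:MP} and \eqref{eq:coercive} give
\begin{equation}\label{eq:uplain}
\frac12\ddt\|u_x\|^2+\big(\ell_0-C_1\|\omega_0\|_\infty\big)\|\Lh^{\frac32}u\|^2\leq C\|u_x\|^2.\qedhere
\end{equation}
\end{proof}

The next lemma is the main estimate of the paper.

\begin{lemma}\label{lem:ucrit}
Let $\LL=\nu\Lh$. If \eqref{eq:osc} holds with a sufficiently small universal $c_*$, then \eqref{eq:decay} holds.
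\end{lemma}
\begin{proof}
Rescaling $u$ and $t$, we may take $\nu=1$. Let $S$ be the midpoint of the range of $\omega_0$, and let $\delta=c_*/2\leq c_0/4$. Then $|\omega-S|\leq\delta$ at all times. By the symmetry $(x,u)\mapsto(-x,-u)$ we may assume $S\geq0$. If $S\leq c_0/4$, the claim follows from \eqref{eq:uplain}, in which now $\ell_0=1$ and $C=0$. So let $S\geq c_0/4$, and set
\[
K\triangleq MS\geq2,
\]
where $M$ is a large universal number chosen at the end. Below, $C$ is universal and $C_M$ depends only on $M$. Neither depends on $S$. Norms and integrals are over $\T\times I$, $I\triangleq[-1,2]$, unless indicated otherwise.

\medskip\noindent\emph{Step 1. Vertical smoothing.}
For $g$ supported in $I$, put
\[
Gg(z)\triangleq\int G(z,y)g(y)\,\dd y,\qquad G(z,y)\triangleq\tfrac12|z-y|+zy-\tfrac12(z+y).
\]
Then $(Gg)_{zz}=g$ and $\|Gg\|_{W^{1,\infty}(I)}\leq C\|g\|_{L^1}$. On $[0,1]^2$, the kernel $G$ is the Dirichlet Green function. Let
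\[
\theta\triangleq(\omega-S)\mathbf 1_{[0,1]}(z),\qquad\psi\triangleq G\theta,\qquad v\triangleq\psi_z,\qquad w\triangleq-\psi_x.
\]
In the channel, $v=u-S(z-\frac12)$ and $w$ is the vertical velocity. Since $w$ vanishes on the walls, \eqref{eq:omega} gives
\begin{equation}\label{eq:theta}
\theta_t+S(z-\tfrac12)\theta_x+\pa_z(vv_x+w\theta)+\LL_\eps\theta=0\quad\text{on }\T\times\R.
\end{equation}

The function $j(z)=\frac32(1-|z|)_+^2$ has Fourier transform $\hat j(n)=6(n-\sin n)/n^3$. This is comparable to $(1+|n|)^{-2}$, and $|\hat j'(n)|\leq C(1+|n|)^{-3}$. Define $J_1$ by $\hat J_1(n)=\hat j(n/4)^4$, and let $J(z)\triangleq KJ_1(Kz)$. Then $J_1\in C^6$ is even, nonnegative, has mass one and is supported in $[-1,1]$. Since $(1+|n|)|\hat J_1'|\leq C\hat J_1$,
\begin{equation}\label{eq:J}
K\|(zJ)*g\|_{L^2_z}+\|(zJ)'*g\|_{L^2_z}\leq C\|J*g\|_{L^2_z}.
\end{equation}
All convolutions are in $z$. Set
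\[
\Theta\triangleq J*\theta,\qquad\Psi\triangleq G\Theta=J*\psi,\qquad V\triangleq\Psi_z,\qquad W\triangleq-\Psi_x.
\]
The two formulas for $\Psi$ agree because $J*$ preserves affine functions. The function $\Theta$ is supported in the interior of $I$. We shall control
\[
\DD\triangleq\int_\Omega u_x\,\LL_\eps u_x+\EE(\Theta_x).
\]

For $g$ supported in $[0,1]$, let $\|g\|_X^2\triangleq\|(Gg)_z\|_{L^2(I)}^2+\|J*g\|_{L^2_z}^2$. Outside $[0,1]$, the function $(Gg)_z$ equals $\int yg$ or $\int(y-1)g$, and these moments are the same for $g$ and $J*g$. Hence
\begin{equation}\label{eq:X}
\|\Lh^{\frac32}\theta\|_{L^2_xX}^2\leq C\DD.
\end{equation}
Put $Z_3\triangleq(\delta\DD)^{1/3}$ and $Z_4\triangleq(\delta^2\DD/\eps)^{1/4}$. We claim that, for $r=3,4$,
\begin{equation}\label{eq:Z}
\|\Theta_x\|_r+K^{-1}\|\Theta_{xz}\|_r\leq CZ_r,\qquad\|v_x\|_3+K\|(zJ)*\theta_x\|_3\leq CZ_3.
\end{equation}
Except for $\Theta_{xz}$, this is \eqref{eq:GN} combined with \eqref{eq:J} and \eqref{eq:X}. For $\Theta_{x z}$, decompose $\Theta=\sum_{i\geq0}\Theta^i$ dyadically in the vertical frequency, with $|n|\lesssim K$ for $i=0$ and $|n|\sim2^iK$ for $i\geq1$. Since $J_1\in C^6$, we have $\|\Theta^i_z\|_\infty\leq C2^{-5i}K\delta$. In $L^2$, the derivative $\pa_z$ costs a factor $C2^iK$. So \eqref{eq:GN} gives $\|\Theta^i_{xz}\|_r\leq C2^{-i}KZ_r$, and \eqref{eq:Z} follows.

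\medskip\noindent\emph{Step 2. The equation for $\Theta$.}
Let $D_t\triangleq\pa_t+(S(z-\frac12)+V)\pa_x+W\pa_z$. Its drift is divergence free. Convolving \eqref{eq:theta} with $J$, we get
\begin{equation}\label{eq:Theta}
(D_t+\LL_\eps)\Theta=R_1\triangleq S\,(zJ)*\theta_x-B_1(\theta,\theta_x),
\end{equation}
where
\[
B_1(g,h)\triangleq\pa_z\tau\big((Gg)_z,(Gh)_z\big)-\pa_z\tau(g,Gh),\qquad\tau(g,h)\triangleq J*(gh)-(J*g)(J*h).
\]
For $g,h$ supported in $[0,1]$, the function $B_1(g,h)$ is supported in $[-\frac1K,1+\frac1K]$. We claim that
\begin{equation}\label{eq:B1}
\begin{aligned}
\|B_1(g,h)\|_{L^r_z}&\leq C\|g\|_{L^\infty_z}\|(Gh)_z\|_{L^r(I)}\qquad(r=2,3),\\
\|B_1(g,h)\|_{L^2_z}&\leq C\|g\|_X\|h\|_{L^\infty_z}.
\end{aligned}
\end{equation}
We start from the identity
\[
\pa_z\tau(g,h)(z)=\iint J'(z-y)J(z-y')\big(g(y)-g(y')\big)\big(h(y)-h(y')\big)\,\dd y\,\dd y'.
\]
Since $|y-y'|\leq2/K$, either difference may be replaced by a derivative, and this cancels $\|J'\|_{L^1}\leq CK$. We obtain the first bound in \eqref{eq:B1}, and also the second bound for the first term of $B_1$.

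For the term $\pa_z\tau(g,Gh)$, fix $z_0$ and write $Gh$ as its tangent line at $z_0$ plus a remainder $\rho$. The tangent line contributes $-(Gh)_z(z_0)\,((zJ)'*g)(z_0)$, which is controlled by \eqref{eq:J}. The remainder contributes the value at $z_0$ of
\[
J'*(g\rho)-(J'*g)(J*\rho)-(J*g)(J'*\rho).
\]
Within distance $1/K$ of $z_0$ we have $K^2|\rho|+K|\rho'|\leq2\|h\|_{L^\infty_z}$. Write $g=\pa_z(Gg)_z$ and integrate by parts. Each of the three terms is then at most $C\|h\|_{L^\infty_z}K\int_{|y-z_0|\leq1/K}|(Gg)_z|\,\dd y$. This proves \eqref{eq:B1}.

Lemma \ref{lem:bilinear} and \eqref{eq:J}--\eqref{eq:Z} now give
\begin{equation}\label{eq:R1}
\|\Lh^{\frac12}R_1\|\leq\frac CM\EE(\Theta_x)^{\frac12}+C\delta\DD^{\frac12},\qquad\|R_1\|_3\leq CZ_3.
\end{equation}

\medskip\noindent\emph{Step 3. An almost transported height.}
Let $Hg(z)\triangleq\mathrm{p.v.}\int\frac{g(y)}{z-y}\dd y$, and define
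\begin{align*}
Ng(z)&\triangleq\mathrm{p.v.}\int\frac{G(z,y)}{z-y}\,g(y)\,\dd y=N_0g(z)+(z^2-z)Hg(z),\\
N_0g(z)&\triangleq\int\big(\tfrac12\operatorname{sgn}(z-y)+\tfrac12-z\big)g(y)\,\dd y.
\end{align*}
The operator $N$ is bounded on $L^r(I)$ for $1<r<\infty$, and $[z,N]=G$. Set
\[
Q\triangleq z+S^{-1}N\Theta.
\]
We have $D_tz=W$ and $[z,N]\Theta_x=\Psi_x=-W$. These two terms cancel, so \eqref{eq:Theta} yields
\begin{equation}\label{eq:Q}
(D_t+\LL_\eps)Q=S^{-1}R_2,\qquad R_2\triangleq NR_1+B_2(\Theta,\Theta_x),
\end{equation}
where $B_2(g,h)\triangleq[(Gg)_z,N]h-[(Gh)\pa_z,N]g$. For $g,h$ supported inside $I$,
\begin{equation}\label{eq:B2}
\|B_2(g,h)\|_{L^r(I)}\leq C\|g\|_{L^r_z}\|h\|_{L^r_z},\qquad r=2,3.
\end{equation}
This is clear for the first commutator. For the second, put $\beta=Gh$. Then
\[
[\beta\pa_z,N]g=-\beta\int g+N_0(\beta_zg)+\beta(2z-1)Hg+(z^2-z)[\beta,H]g_z.
\]
Only the last term needs attention. Integration by parts gives
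\[
\big|[\beta,H]g_z(z)\big|=\Big|\int g(y)\int_0^1\sigma\,h\big(z+\sigma(y-z)\big)\,\dd\sigma\,\dd y\Big|\leq2\|g\|_{L^1_z}\mathcal Mh(z).
\]
This proves \eqref{eq:B2}. By Lemma \ref{lem:bilinear} and \eqref{eq:R1},
\begin{equation}\label{eq:R2}
\|\Lh^{\frac12}R_2\|\leq C\DD^{\frac12},\qquad\|R_2\|_3\leq CZ_3.
\end{equation}

\medskip\noindent\emph{Step 4. The Jacobian.}
Define
\[
\Pi\triangleq\{\Theta,Q\}=(1+b)\Theta_x-a\zeta,\qquad a\triangleq S^{-1}\Theta_z,\quad b\triangleq S^{-1}\pa_zN\Theta,\quad\zeta\triangleq N\Theta_x.
\]
The function $\Pi$ is supported inside $I$. We have
\[
\pa_zN\Theta=\Theta-\int\Theta\,\dd z+(2z-1)H\Theta+(z^2-z)H\Theta_z.
\]
By scaling, $\|HJ\|_{L^\infty}+\|HJ'\|_{L^1}\leq CK$ and $\|HJ''\|_{L^1}\leq CK^2$. The $L^1$ norms are finite because $J'$ and $J''$ have mean zero. Together with \eqref{eq:Z}, this gives, for $r=3,4$,
\begin{equation}\label{eq:coeff}
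\begin{gathered}
\|(a,b)\|_\infty+S^{-1}\|(a_z,b_z)\|_\infty\leq C_M\delta,\\
\|(a_x,b_x)\|_r+\|(\Theta_x,\zeta,\Pi)\|_r+S^{-1}\|\pa_z(\Theta_x,\zeta,\Pi)\|_r\leq C_MZ_r.
\end{gathered}
\end{equation}

Let $\Gamma(g,h)\triangleq\frac1{2\pi}\int y^{-2}d_yg\,d_yh\,\dd y+\eps g_xh_x$. Then
\[
g\,\LL_\eps h+h\,\LL_\eps g=\LL_\eps(gh)+2\Gamma(g,h),\qquad\int\Gamma(g,g)=\EE(g).
\]
Take $q\in\{a,b\}$ and $g\in\{\Theta_x,\zeta,\Pi\}$. By \eqref{eq:Hardy} and \eqref{eq:coeff},
\begin{equation}\label{eq:Gamma}
\int\Gamma(q,q)g^2\leq C\|q\|_\infty\|q_x\|_3\|g\|_3^2+\eps\|q_x\|_4^2\|g\|_4^2\leq C_M\delta^2\DD.
\end{equation}
Also $\EE(qg)\leq2\|q\|_\infty^2\EE(g)+2\int\Gamma(q,q)g^2$ and $\EE(\zeta)\leq C\EE(\Theta_x)$. Using these first for $g=\Theta_x,\zeta$ and then for $g=\Pi$, we obtain
\begin{equation}\label{eq:close}
\|\Pi-\Theta_x\|\leq C_M\delta\|\Theta_x\|,\qquad\EE(\Pi-\Theta_x)+\EE(a\Pi)+\EE(b\Pi)\leq C_M\delta^2\DD.
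\end{equation}

Since the drift is divergence free, $D_t\Pi=\{D_t\Theta,Q\}+\{\Theta,D_tQ\}$. Thus \eqref{eq:Theta} and \eqref{eq:Q} imply
\[
(D_t+\LL_\eps)\Pi=\{R_1,Q\}+S^{-1}\{\Theta,R_2\}-2\Gamma(b,\Theta_x)+2\Gamma(a,\zeta).
\]
Multiply by $\Pi$, and integrate by parts to remove $\pa_z$ from $R_1$ and $R_2$. We get $\frac12\ddt\|\Pi\|^2+\EE(\Pi)=F_1+F_2+F_3$, where
\begin{align*}
F_1&=\int\big((1+b)\Pi\,\pa_xR_1-a\Pi\,\pa_xR_2\big),\\
F_2&=S^{-1}\int\big(R_1\pa_z(\Pi\zeta)-R_2\pa_z(\Pi\Theta_x)\big),\\
F_3&=2\int\Pi\big(\Gamma(a,\zeta)-\Gamma(b,\Theta_x)\big).
\end{align*}
By \eqref{eq:R1}, \eqref{eq:R2} and \eqref{eq:close}, we have $|F_1|\leq\frac CM\EE(\Theta_x)+C_M\delta\DD$. By H\"older's inequality and \eqref{eq:coeff}, we have $|F_2|\leq C_MZ_3^3=C_M\delta\DD$. By the Cauchy-Schwarz inequality and \eqref{eq:Gamma}, we have $|F_3|\leq C_M\delta\DD$. Using \eqref{eq:close} once more,
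\begin{equation}\label{eq:Pi}
\frac12\ddt\|\Pi\|^2+\Big(1-\frac CM\Big)\EE(\Theta_x)\leq C_M\delta\DD.
\end{equation}

\medskip\noindent\emph{Step 5. The unsmoothed velocity.}
Put $\phi\triangleq\psi_x$ and $\Phi\triangleq\Psi_x=J*\phi$. In the channel, $v_x=u_x$ and
\[
v_t+S(z-\tfrac12)v_x+Sw+vv_x+w\theta+p_x+\LL_\eps v=0.
\]
Lemma \ref{lem:LT}, applied to $v$, gives
\begin{equation}\label{eq:f}
\frac12\ddt\|u_x\|_{L^2(\Omega)}^2+\int_\Omega u_x\LL_\eps u_x\leq S\int_\Omega\phi_x\phi_z+C\delta\DD=S\int(z-\tfrac12)\phi\,\phi_{xzz}+C\delta\DD.
\end{equation}
We cancel the term containing $S$ with its smoothed counterpart. The operator $G$ is symmetric, so $\frac12\ddt\int\Phi\Theta_x=\int\Phi\Theta_{xt}$. We insert \eqref{eq:Theta}, written with the nonlinear term $\pa_x(V\Theta)+\pa_z(W\Theta)$. Lemma \ref{lem:bilinear} shows that
\[
\|\Lh^{\frac12}\pa_x(V\Theta)\|+\|\Lh^{\frac12}(W\Theta)\|\leq C\delta\DD^{\frac12}.
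\]
Since $\EE(\Phi)+\EE(\Phi_z)\leq C\EE(\Theta_x)$, this and \eqref{eq:R1} yield
\begin{equation}\label{eq:corr}
\frac12\ddt\int\Phi\Theta_x\leq-S\int(z-\tfrac12)\Phi\,\Phi_{xzz}+C\EE(\Theta_x)+C\delta\DD.
\end{equation}
Near $\pa I$ we have $\phi=\Phi$, so the boundary terms cancel in the following integrations by parts:
\[
S\int(z-\tfrac12)\big(\phi\,\phi_{xzz}-\Phi\,\Phi_{xzz}\big)=S\int(\phi_x\phi_z-\Phi_x\Phi_z)=S\int(\phi-\Phi)_x(\phi+\Phi)_z.
\]
Now $\|\Lh^{1/2}(\phi-\Phi)\|\leq K^{-1}\|\Lh^{1/2}\phi_z\|$. By \eqref{eq:X}, the last expression is therefore at most $C\DD/M$. Adding \eqref{eq:f} and \eqref{eq:corr}, we find
\begin{equation}\label{eq:high}
\frac12\ddt\Big(\|u_x\|_{L^2(\Omega)}^2+\int\Phi\Theta_x\Big)+\int_\Omega u_x\LL_\eps u_x\leq C\EE(\Theta_x)+\Big(\frac CM+C\delta\Big)\DD.
\end{equation}

\medskip\noindent\emph{Step 6. Conclusion.}
Let $E\triangleq\|\Pi\|^2+\kappa\big(\|u_x\|_{L^2(\Omega)}^2+\int\Phi\Theta_x\big)$. Choose first $\kappa$ small, then $M$ large, and finally $\delta$ small. All three choices are universal. Then \eqref{eq:Pi} and \eqref{eq:high} give
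\[
\frac{\dd E}{\dd t}+\kappa\DD\leq0.
\]
By \eqref{eq:close} and $|\int\Phi\Theta_x|\leq C\|\Theta_x\|^2$, the energy $E$ is comparable to $\|\Theta_x\|^2+\|u_x\|_{L^2(\Omega)}^2$. Hence $E(0)\leq C\|\pa_x\omega_0\|^2$, and $E\leq C\DD$ by Poincar\'e's inequality in $x$. This proves \eqref{eq:decay}.
\end{proof}

In both settings, the velocity bound controls the remaining norms.

\begin{lemma}\label{lem:omega}
Under the assumptions of Lemma \ref{lem:usub} or Lemma \ref{lem:ucrit}, all norms in \eqref{eq:sol} are bounded in terms of $T$, $\LL$, the norms in \eqref{eq:init}, and the left-hand side of \eqref{eq:ubound}.
\end{lemma}
\begin{proof}
By \eqref{eq:MP} and \eqref{eq:coercive}, $\Lh^{1/2}\omega$ is bounded in $L^2(0,T;L^2)$. Hence
\[
\|u_x\|_{L^\infty_zL^2_x}^2\leq\|u_x\|^2+2\|\Lh^{\frac32}u\|\|\Lh^{\frac12}\omega\|
\]
is bounded in $L^1(0,T)$. Testing \eqref{eq:omegaz} with $\omega_z$, and using \eqref{eq:L4} and \eqref{eq:Gagliardo}, we obtain
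\[
\frac12\ddt\|\omega_z\|^2+\EE(\omega_z)\leq C\|u_x\|_{L^\infty_zL^2_x}\|\omega_z\|\big(\|\omega_z\|+\|\Lh^{\frac12}\omega_z\|\big)+\|\omega\|_\infty\|\Lh^{\frac12}\omega\|\|\Lh^{\frac12}\omega_z\|.
\]
The bounds on $\omega_z$ follow from \eqref{eq:coercive} and Gr\"onwall's inequality. By \eqref{eq:L4}, both $u_x$ and $\omega_z$ are now bounded in $L^4_{t,x}L^2_z$. Since $\|w\|_{L^\infty_z}\leq\|u_x\|_{L^2_z}$, the product $w\omega_z$ is bounded in $L^2(0,T;L^2)$.

Put $v=u-S(z-\frac12)$, where $S=0$ in the setting of Lemma \ref{lem:usub}, and $S$ is the midpoint of the range of $\omega_0$ otherwise. In both cases $\|v\|_\infty\leq\ell_0/2$. Test \eqref{eq:omega} with $\Lh\omega$. The shear $S(z-\frac12)$ does not contribute, so
\[
\frac12\ddt\|\Lh^{\frac12}\omega\|^2+\ell_0\|\omega_x\|^2\leq\|v\|_\infty\|\omega_x\|^2+\|w\omega_z\|\|\omega_x\|+C\|\Lh^{\frac12}\omega\|^2.
\]
This gives the bounds on $\Lh^{1/2}\omega$ and $\omega_x$.
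\end{proof}

\section{Proof of Theorems \ref{thm:GWP} and \ref{thm:crit}}\label{sec:GWP}
\subsection{Existence}
Mollify $\omega_0$ in $x$. Then reflect it evenly at the walls and mollify it in $z$ at a sufficiently small scale. This produces smooth data $u_0^\eps\to u_0$ in $\mathsf H$. The range of the vorticity does not grow, and the norms in the hypotheses converge.

By Section \ref{sec:apriori}, the corresponding solutions $u^\eps$ are bounded in the norms \eqref{eq:sol}. In particular, $u^\eps$ is bounded in $L^\infty(0,T;H^1)$, and $u^\eps_t$ is bounded in $L^\infty(0,T;L^2_zH^{-1}_x)$. Along a subsequence, $u^\eps$ converges in $C([0,T];L^2)$ and $w^\eps$ converges weakly. So we may pass to the limit in the nonlinearity $\pa_x(u^2)+\pa_z(wu)$. The limit is a strong solution. It inherits the pointwise bounds in \eqref{eq:MP} and, in the critical case, \eqref{eq:decay}.

\subsection{Stability in Theorem \ref{thm:GWP}}
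It remains to prove \eqref{eq:stab}, which implies uniqueness. From now on, constants may depend on the norms \eqref{eq:sol} of the two solutions, and $|\cdot|$ denotes the $L^2_z$ norm at fixed $(x,t)$. The difference $g=\bar u-u$ satisfies
\begin{equation}\label{eq:g}
g_t+Ag_x+\BB g+\LL g=-P(g\bar u_x),\qquad A\triangleq A[\omega],\quad\BB g\triangleq P(\bar wg_z).
\end{equation}
Since $g\in L^2_tH^1_x$ and $g_t\in L^2_tH^{-1}_x$, we may test this equation with $g$. As in the proof of Lemma \ref{lem:omega},
\[
\lambda(x,t)\triangleq|\omega_x|+|\bar\omega_x|+\|\bar w\|_{L^\infty_z}|\omega_z|\quad\text{belongs to }L^2(\T\times(0,T)).
\]
Note that $\|\bar u_x\|_{L^\infty_z}\leq\lambda$. So $\BB g$ and $P(g\bar u_x)$ contribute at most a constant times
\begin{equation}\label{eq:lambda}
\int\lambda|g|^2\,\dd x\leq C\|\lambda\|\|g\|\big(\|g\|+\|\Lh^{\frac12}g\|\big).
\end{equation}
By \eqref{eq:A}, \eqref{eq:Gagliardo} and \eqref{eq:Hardy},
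\[
\Big|\int g\,Ag_x\Big|\leq\|\Lh^{\frac12}g\|\|\Lh^{\frac12}(A^*g)\|\leq2\|\omega_0\|_\infty\|\Lh^{\frac12}g\|^2+C\|\lambda\|\|g\|\|\Lh^{\frac12}g\|.
\]
In Theorem \ref{thm:GWP} we have $2\|\omega_0\|_\infty<\ell_0$. Therefore
\[
\ddt\|g\|^2+c\|\Lh^{\frac12}g\|^2\leq C(1+\|\lambda\|^2)\|g\|^2,
\]
and \eqref{eq:stab} follows. This proves Theorem \ref{thm:GWP}.

\subsection{Stability in Theorem \ref{thm:crit}}
Here the norm of $A$ may be much larger than $\nu$, so we use its spectrum instead. Let $A$ act on complex $L^2_z$ functions of mean zero.

\begin{lemma}\label{lem:spec}
Let $S\in\R$ and $\delta<\nu/(72\pi)$. There is $C=C(S,\delta,\nu)$ such that every profile with $\|\omega-S\|_{L^\infty_z}\leq\delta$ satisfies $\|e^{isA[\omega]}\|\leq Ce^{\nu|s|/4}$ for all $s\in\R$.
\end{lemma}
\begin{proof}
We may take $S\geq0$. For nonreal $c$, put $\Delta(c)\triangleq\int_0^1(u-c)^{-2}\dd z$. Suppose that $\Delta(c)=0$, and let $\gamma=|\operatorname{Im}c|$. The imaginary part of $\Delta(c)$ shows that $\operatorname{Re}c$ lies in the range of $u$. The real part shows that $\gamma\leq\osc u\leq S+\delta$. If $S\leq2\delta$, this gives $\gamma\leq3\delta$. Otherwise $S/2\leq\omega\leq3S/2$, and
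\[
\frac1{9S}\leq\Big|\frac{u(1)-u(0)}{(u(0)-c)(u(1)-c)}\Big|=\Big|\int_0^1\frac{\omega-S}{(u-c)^2}\,\dd z\Big|\leq\frac{2\pi\delta}{S\gamma}.
\]
In both cases $\gamma\leq18\pi\delta<\nu/4$.

If $\Delta(c)\neq0$, the equation $(A-c)f=g$ has the unique solution
\[
f=\pa_z\Big((u-c)\int_0^z\frac{g-q}{(u-c)^2}\Big),\qquad q=\frac1{\Delta(c)}\int_0^1\frac{g}{(u-c)^2}\,\dd z.
\]
Consider the rectangle $|\operatorname{Im}c|\leq\nu/4$, $|\operatorname{Re}c|\leq2(S+\delta)+1$. It encloses the spectrum. The admissible profiles $u$ form a compact subset of $C([0,1])$, so $|\Delta|$ has a uniform positive lower bound on its horizontal sides. On its vertical sides we use \eqref{eq:A} and the Neumann series. The resolvent is thus uniformly bounded on the boundary, and Cauchy's formula for $e^{isA}$ gives the claim.
\end{proof}

Decrease $c_*$ so that Lemma \ref{lem:spec} applies to $\omega(x,\cdot,t)$. We use a symmetrizer of Lyapunov type. Define $\TT=\TT(x,t)$ by
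\[
(\TT f)(s)\triangleq e^{-\nu|s|/2}e^{isA}f\in L^2(\R_s;L^2_z).
\]
The norm of this space is also written $|\cdot|$. We have $|\TT f|\simeq|f|$ and
\begin{equation}\label{eq:intertwine}
\TT A=\mathsf K\TT,\qquad\mathsf K\triangleq-i\pa_s-\tfrac{i\nu}2\operatorname{sgn}s.
\end{equation}
The operator $\mathsf K$ does not depend on $(x,t)$.

By \eqref{eq:omega} and \eqref{eq:sol}, $\omega_t\in L^2(0,T;L^2)$. We add $|\omega_t|$ to $\lambda$. For $f\in H^1_z$ of mean zero, a direct computation gives
\[
[A,\BB]f=P\Big(\bar w\omega_z\int_0^zf-\omega\bar wf+\omega\int_0^z\bar w_zf+(u-z\omega)\int_0^1\bar w_zf\Big).
\]
Hence $A_t$, $A_x$ and $[A,\BB]$ have operator norms at most $C\lambda$. If $\pa$ stands for $\pa_t$, $\pa_x$ or $[\,\cdot\,,\BB]$, then
\[
\pa e^{isA}=i\int_0^se^{i(s-\sigma)A}(\pa A)e^{i\sigma A}\,\dd\sigma.
\]
For the commutator we have used that $A$ is bounded on $H^1_z$ for almost every $(x,t)$. By Lemma \ref{lem:spec}, the operators $\TT_t$, $\TT_x$ and $[\TT,\BB]$ also have norms at most $C\lambda$. In the same way, $\|d_y\TT\|\leq C|d_y\omega|$.

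The function $h\triangleq\TT g$ is $H^1$ in $(x,t)$. By \eqref{eq:g} and \eqref{eq:intertwine},
\[
h_t+\mathsf Kh_x+\BB h+\nu\TT\Lh g=F,\qquad|F|\leq C\lambda|g|.
\]
We take the real part of the inner product with $h$. The terms $\BB h$ and $F$ are controlled by \eqref{eq:lambda}, after an integration by parts in $z$ for the former. Since $-i\pa_s$ is self-adjoint,
\[
\Big|\operatorname{Re}\int\langle\mathsf Kh_x,h\rangle\,\dd x\Big|\leq\frac\nu2\|\Lh^{\frac12}h\|^2.
\]
Next, $d_yh=\TT(x+y)\,d_yg+(d_y\TT)g(x)$. By \eqref{eq:Gagliardo} and \eqref{eq:Hardy}, the norms $\|\Lh^{1/2}g\|$ and $\|\Lh^{1/2}h\|$ are therefore comparable up to an error $C\|\lambda\|\|g\|$. The same identity gives
\[
\big|\langle d_yg,d_y(\TT^*h)\rangle-|d_yh|^2\big|\leq C|d_y\omega|\,|g(x)|\,\big(|d_yg|+|d_yh|\big).
\]
Consequently,
\[
\operatorname{Re}\int\langle\TT\Lh g,h\rangle\,\dd x\geq\|\Lh^{\frac12}h\|^2-C\|\lambda\|\|g\|\big(\|\Lh^{\frac12}g\|+\|\Lh^{\frac12}h\|\big).
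\]
Young's inequality now yields
\[
\ddt\|h\|^2+\frac\nu2\|\Lh^{\frac12}h\|^2\leq C(1+\|\lambda\|^2)\|h\|^2.
\]
This implies \eqref{eq:stab} and completes the proof of Theorem \ref{thm:crit}.

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}
We first find an unstable shear flow. Replacing $U$ by $-U$ if necessary, we may assume $\omega_+\geq|\omega_-|$. Put
\[
d=\tfrac14(\omega_+-\omega_-),\qquad b=\omega_+\geq2d,\qquad\gamma_0=d/8\geq\ell.
\]
Let $U$ be odd about $z=\frac12$, with slope $b$ where $|U|\leq\gamma_0$ and slope $b-d$ elsewhere. Then $U(1)\geq b/4$. The function $F(\gamma)=\int_0^1(U-i\gamma)^{-2}\dd z$ is real, and it is negative for large $\gamma$. On the other hand,
\[
F(\gamma_0)=\frac2{b-d}\Big(\frac4b-\frac{U(1)}{U(1)^2+\gamma_0^2}\Big)>0.
\]
This strict inequality survives a small uniform perturbation of $U$. So there is a smooth odd $U$ with $\omega_-<U'<\omega_+$ such that $F(\gamma)=0$ for some $\gamma>\ell$.

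The function $\rho=(U-i\gamma)^{-2}$ has mean zero, and $\operatorname{Re}\rho\not\equiv0$. For $f$ of mean zero,
\begin{equation}\label{eq:left}
\int_0^1\rho\,(A[U']-i\gamma)f\,\dd z=\int_0^1\pa_z\Big(\frac{\int_0^zf}{U-i\gamma}\Big)\dd z=0.
\end{equation}
Choose $k=k_n\to+\infty$ with $m(k_n)/k_n\to\ell$. Then $\sigma\triangleq\gamma k-m(k)\geq ck$ for large $n$. Set
\[
u_{0,n}\triangleq U+\eta\cos(kx)\operatorname{Re}\rho(z),\qquad\eta\triangleq e^{-\sqrt k}.
\]
Thus $\|u_{0,n}-U\|_{H^s}\leq C_s\eta k^s\to0$ for every $s$. The perturbation $v=u_n-U$ solves
\[
v_t+A[U']v_x+\LL v=-P\big(\pa_x(v^2)+\pa_z(wv)\big).
\]
Let $a(t)\triangleq\int_\Omega v\rho e^{-ikx}$, so that $|a(0)|\geq c\eta$. Using \eqref{eq:left}, and integrating by parts in the nonlinear term, we obtain
\[
|a'(t)-\sigma a(t)|\leq Ck\|v(t)\|_{L^2_zH^{1/2}_x}^2.
\]
Let $Y=\|v\|_{L^2(0,T;L^2_zH^{1/2}_x)}$. Integrate $(e^{-\sigma t}a)'$ from $0$ to $t$, and average over $t\in(T/2,T)$. This gives
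\[
c\eta\leq Ce^{-\sigma T/2}Y+CkY^2.
\]
Hence $Y\geq c\,(\eta/k)^{1/2}$ for large $n$. If $\beta>\frac12$, then $(\eta/k)^{1/2}(\eta k^s)^{-\beta}\to\infty$. This proves Theorem \ref{thm:sharp}.

\end{document}
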